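# THE AVERAGE OPTIMALITY EQUATION FOR CONTINUOUS-TIME MARKOV DECISION PROCESSES IN POLISH SPACES: EXISTENCE AND THE EXACT DRIFT THRESHOLD

Claude

*Autonomous unpublished manuscript*

We study the average optimality equation for continuous-time Markov decision processes with Polish state and action spaces, unbounded transition rates and unbounded rewards. Guo and Rieder obtained two optimality inequalities from a geometric drift condition and a weighted bound on the relative discounted values. We obtain the *equation* under weaker hypotheses, which involve no equicontinuity, irreducibility or geometric drift, and no lower bound on the rewards. In their setting, their bound turns out to be *necessary and sufficient* for the equation. We then find the limits of the theory. Under a subgeometric drift of rate $\varphi(W)$, with rewards of order at most $\varphi(W)$, the bound implies the equation whenever the positive or the negative part of the reward is $o(\varphi(W))$. Without this proviso, *every* subgeometric $\varphi$ admits a model in which the bound and both inequalities hold but the equation has no Borel solution. This cannot happen on a denumerable state space.

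*AMS 2020 subject classifications.* 90C40, 93E20.

*Key words and phrases.* Average reward, optimality equation, general state space, subgeometric drift, optimal stationary policy.

**1. Introduction.** The basic tool for maximizing the long-run average reward of a continuous-time Markov decision process (MDP) is the average optimality equation (AOE)

$$g=\max_{a\in A(x)}\Big\{r(x,a)+\int_S h(y)\,q(dy|x,a)\Big\},\qquad x\in S.\tag{1.1}$$

One usually solves it by letting $\alpha\downarrow0$ in the relative discounted values $h_\alpha$. For a *denumerable* state space, bounds on $h_\alpha$ and a diagonal argument give a pointwise convergent subsequence. If the bounds are suitably integrable, its limit solves (1.1) [11, 21]; pointwise bounds alone are not enough [2]. For an *uncountable* state space the diagonal argument is unavailable, and two substitutes have been used. One is equicontinuity of $h_\alpha$; see [4] in continuous time and [7, 14], as well as [6], in discrete time. The other is an ergodicity, Harris recurrence or minorization hypothesis; see [26] in continuous time and [1, 3, 10, 15, 19, 22] in discrete time. Without such hypotheses, the literature works with optimality inequalities [12, 13, 23, 24, 25].

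The work closest to ours is that of Guo and Rieder [12]. They assume a geometric drift condition for a weight $W$, growth conditions on the rates and rewards, and boundedness of $h_\alpha$ in the $W$-norm. Their Theorem 4.2 shows that the lower and upper limits of a sequence $h_{\alpha_k}$ satisfy two opposite inequalities, and deduces the existence of an optimal stationary policy. They point out that their argument does not yield the AOE, and announce additional conditions for it.

We prove three results.

- Theorem 4.1 gives the AOE, and a stationary policy optimal among history-dependent policies, under hypotheses weaker than those of [12]. Only the positive part of the reward has to be controlled, and policies may be unstable. A uniform bound on $h_\alpha$ is needed only on one set and along one sequence.
- Theorem 4.2 shows that, in the setting of [12], the bound on $h_\alpha$, the two inequalities and the AOE are all *equivalent*. Under the ergodicity condition used in [12] to verify the bound, $h_\alpha$ converges to the solution at rate $O(\alpha)$.
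- Theorem 4.3 treats every concave unbounded drift rate $\varphi$. For rewards of order $\varphi(W)$, the bound on $h_\alpha$ implies the AOE in all models *if and only if* the drift is geometric. In the subgeometric case the implication survives when either part of the reward has smaller order.

Some ingredients are classical. Monotone iteration between ordered sub- and supersolutions is a standard device, and iteration of an optimality inequality appears in [15, Chapter 10]. Comparison at the entrance time of a set is used for denumerable models in [21, Section 7.4]. Our transversality condition is of the type introduced by Hordijk [17]. For bounded solutions, the necessity of a bound on $h_\alpha$ is due to [8]. The main new points are a uniform bound on $\limsup h_{\alpha_k}-\liminf h_{\alpha_k}$, which takes the place of convergence, and the counterexample to the AOE.

Section 2 describes the model, and Section 3 contains the assumptions and lemmas. The theorems are proved in Section 4. Section 5 gives two counterexamples and an application, and Section 6 some final comments.

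## 2. The optimal control problem.

NOTATION. We write $u^\pm$ for the positive and negative parts of $u$. For a Borel function $W\ge1$, $B_W(S)$ is the space of Borel functions with $\|u\|_W:=\sup|u|/W<\infty$.

We consider a model

$$\{S,\ (A(x)\subset A),\ q(\cdot|x,a),\ r(x,a)\}\tag{2.1}$$

with the following properties.

- $S$ and $A$ are Polish spaces, each $A(x)$ is nonempty, and $K:=\{(x,a):a\in A(x)\}$ is Borel.
- $q$ is a Borel signed kernel with $q(S|x,a)=0$, and $\tilde q(B|x,a):=q(B\setminus\{x\}|x,a)$ is a nonnegative measure.
- $q(x):=\sup_{a\in A(x)}\tilde q(S|x,a)$ is finite and Borel. (Measurability is automatic under Assumption B below.)
- $r$ is a real-valued Borel function on $K$.

For a real-valued Borel function $u$, put

$$L^au(x):=\int_S u(y)\,\tilde q(dy|x,a)-\tilde q(S|x,a)u(x),\qquad Hu(x):=\sup_{a\in A(x)}\{r(x,a)+L^au(x)\},$$

whenever the integrals exist in $[-\infty,\infty]$. The AOE is $Hh=g$, and the two optimality inequalities are $Hu_1\le g\le Hu_2$.

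Let $x(t)$ be the canonical jump process. A *policy* $\pi$ is a predictable stochastic kernel $\pi_t(da)$ concentrated on $A(x(t-))$. For each $x$ there is a unique law $P_x^\pi$ under which $x(0)=x$ and, up to explosion, the jump measure has compensator

$$\int_A\tilde q(dy|x(t-),a)\,\pi_t(da)\,dt;$$

see [18, 20]. The class $\Pi$ of all policies contains the Markov policies of [12]. A *stationary* policy is a Borel map $f$ with $f(x)\in A(x)$, and $F$ denotes the set of these. We write $L^fu(x):=L^{f(x)}u(x)$ and $r^f(x):=r(x,f(x))$. For a function $c$ on $K$, we abbreviate $\int\!\int c(x(s),a)\pi_s(da)\,ds$ to $\int c\,ds$.

ASSUMPTION A. (1) The process is nonexplosive under every $P_x^\pi$.

(2) There are a Borel function $w:S\to[0,\infty)$ and a constant $b\ge0$ such that $r^+(x,a)+L^aw(x)\le b$ on $K$.

(3) For all $x$, $\pi$ and $t$, the variables $w(x(\sigma))$, with $\sigma\le t$ a stopping time, are uniformly integrable under $P_x^\pi$.

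REMARK 2.1. If $r$ is bounded above, then (2) and (3) hold with $w=0$, however large the transition rates are.

By (3.2) below, the following quantities are well defined in $[-\infty,\infty)$:

$$V_T(x,\pi):=E_x^\pi\int_0^Tr\,dt,\qquad V(x,\pi):=\liminf_{T\to\infty}\frac{V_T(x,\pi)}{T},$$

$$J_\alpha(x,\pi):=E_x^\pi\int_0^\infty e^{-\alpha t}r\,dt,\qquad J_\alpha^*(x):=\sup_{\pi\in\Pi}J_\alpha(x,\pi)\qquad(\alpha>0).$$

DEFINITION 2.1. A policy $\pi^*$ is *optimal* if $V(x,\pi^*)=\sup_{\pi\in\Pi}V(x,\pi)$ for every $x\in S$.

We fix a state $x_0$. When $J_\alpha^*$ is finite, we set

$$g_\alpha:=\alpha J_\alpha^*(x_0),\qquad h_\alpha:=J_\alpha^*-J_\alpha^*(x_0).$$

For a Borel set $D$, let $\tau_D:=\inf\{t\ge0:x(t)\in D\}$. Finally, $\mathcal U$ denotes the class of real-valued Borel functions $u$ with $u\le N(1+w)$ for some constant $N$. For $u\in\mathcal U$, $L^au(x)$ exists in $[-\infty,\infty)$.

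**3. Preliminaries.** We begin with a one-sided Dynkin formula.

LEMMA 3.1. *Suppose that Assumption A holds. Let $\alpha\in\mathbb R$, $-z\in\mathcal U$, and let $c$ be a real-valued Borel function on $K$. Let $D$ be a Borel set, possibly empty, such that*

$$c(x,a)+L^az(x)\le\alpha z(x)\qquad\forall\,x\notin D,\ a\in A(x).$$

*Then, for every policy $\pi$ and every bounded stopping time $\sigma\le\tau_D$,*

$$E_x^\pi\big[e^{-\alpha\sigma}z(x(\sigma))\big]+E_x^\pi\int_0^\sigma e^{-\alpha s}c^+ds\le z(x)+E_x^\pi\int_0^\sigma e^{-\alpha s}c^-ds.\tag{3.1}$$

*If $\pi=f\in F$, the hypothesis is needed only for $a=f(x)$. If $z$ is bounded below, only part* (1) *of Assumption A is needed.*

PROOF. Choose $N$ with $z+N(1+w)\ge0$. Let $\rho_n$ be the minimum of $\sigma$ and the entrance time of $\{|z|+w+q>n\}$. For $y=w$ and for $y=z+N(1+w)$, write $e^{-\alpha\rho_n}y(x(\rho_n))-y(x)$ as a time integral plus a sum over jumps, and apply the compensator formula. Since $y$ and $q$ are bounded before $\rho_n$, the negative terms have finite expectation, and

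$$E_x^\pi\big[e^{-\alpha\rho_n}y(x(\rho_n))\big]=y(x)+E_x^\pi\int_0^{\rho_n}e^{-\alpha s}(L^ay-\alpha y)\,ds .$$

For $y=w$ both sides are finite. Hence the identity also holds for $y=z$, with an integrand that is bounded below. Since $c^++L^az-\alpha z\le c^-$ off $D$, we obtain (3.1) with $\rho_n$ in place of $\sigma$.

By nonexplosion, almost surely $\rho_n=\sigma$ for large $n$. Now let $n\to\infty$, using monotone convergence for the integrals, and Fatou's lemma with A(3) for the first term. If $z$ is bounded below, the same proof works with $w$ replaced by $0$. □

Taking $z=w$, $c=r^+-b$ and $\alpha=0$ gives, for bounded stopping times $\sigma$,

$$E_x^\pi w(x(\sigma))+E_x^\pi\int_0^\sigma r^+ds\le w(x)+bE_x^\pi\sigma.\tag{3.2}$$

In particular, $J_\alpha^*\le w+b/\alpha$.

ASSUMPTION B. For each $x\in S$:

(1) $A(x)$ is compact, and $r(x,\cdot)$ is upper semicontinuous.

(2) $a\mapsto L^au(x)$ is continuous for every bounded Borel $u$ and for $u=w$.

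LEMMA 3.2. *Suppose that Assumptions A and B hold. Let $u,u_n\in\mathcal U$ and $x\in S$, and let $N$ be a constant.*

(a) *$L^au(x)$ is upper semicontinuous in $a$. The function $Hu$ is Borel, and $Hu=r^f+L^fu$ for some $f\in F$. We call such an $f$ a maximizer for $u$.*

(b) *If $u_n(x)\to u(x)$, and $u_n\le N(1+w)$ and $\limsup u_n\le u$ on $S$, then $\limsup Hu_n(x)\le Hu(x)$.*

(c) *If $u_n(x)\to u(x)$, and $u_n\ge-N(1+w+u^-)$ and $\liminf u_n\ge u$ on $S$, then $\liminf Hu_n(x)\ge Hu(x)$.*

PROOF. Let $a_n\to a$ in $A(x)$. The measures $\tilde q(\cdot|x,a_n)$ converge setwise to $\tilde q(\cdot|x,a)$. So, for Borel $y_n\ge0$,

$$\liminf_n\int y_n\,d\tilde q(\cdot|x,a_n)\ge\int\liminf_ny_n\,d\tilde q(\cdot|x,a).$$

(For $n\ge i$, bound $y_n$ below by $\min\{i,\inf_{j\ge i}y_j\}$, and then let $i\to\infty$.) Under the hypotheses of (b), take $y_n=N(1+w)-u_n$ and use B(2) for $w$. This gives

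$$\limsup_nL^{a_n}u_n(x)\le L^au(x).\tag{3.3}$$

With $u_n=u$, this is the semicontinuity in (a). The rest of (a) follows from the selection theorem of [16]: a Borel function on a Borel set with nonempty compact sections, upper semicontinuous on each section, has a Borel maximizer. We apply it to $\arctan(r+L^au)$.

For (b), choose $a_n$ attaining $Hu_n(x)$. Pass to a subsequence that realizes the upper limit and along which $a_n$ converges, and use (3.3).

For (c), fix $a$ with $L^au(x)>-\infty$. Then $u^-$ is $\tilde q(\cdot|x,a)$-integrable, so Fatou's lemma gives $\liminf L^au_n(x)\ge L^au(x)$. Add $r(x,a)$ and take the supremum over $a$. □

Put $m(x):=1+q(x)$. Since $q(\cdot|x,a)+m(x)\delta_x$ is a nonnegative measure of mass $m(x)$,

$$\text{the map } u\mapsto Hu+mu \text{ is order preserving on }\mathcal U.\tag{3.4}$$

The next lemma is of a familiar kind. We prove it because $r^-$ and $q$ are unrestricted here.

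LEMMA 3.3. *Suppose that Assumptions A and B hold and that $J_\alpha^*$ is finite.*

(a) *$J_\alpha^*\in\mathcal U$ and $Hh_\alpha=g_\alpha+\alpha h_\alpha$. Any maximizer $f_\alpha$ for $h_\alpha$ satisfies $J_\alpha(\cdot,f_\alpha)=J_\alpha^*$.*

(b) *Let $h_\alpha$ be bounded on a Borel set $D$, and put $\tau=\tau_D$. For every $f\in F$,*

$$h_\alpha(x)\ge E_x^f\Big[\int_0^\tau e^{-\alpha t}(r-g_\alpha)\,dt+e^{-\alpha\tau}h_\alpha(x(\tau))I_{\{\tau<\infty\}}\Big],\tag{3.5}$$

*with equality for $f=f_\alpha$.*

PROOF. (a) Let $H_n$ be the operator $H$ for the reward $\max\{r,-n\}$. Define

$$y_0:=w+b/\alpha,\qquad(\alpha+m)y_{n+1}:=H_ny_n+my_n .$$

By A(2), $y_1\le y_0$. By (3.4) and induction, the $y_n$ are Borel, decrease in $n$, and satisfy $y_n\ge-n/\alpha$. Therefore $Hy_n\le H_ny_n\le\alpha y_n$. Lemma 3.1 with $z=y_n$, $c=r$ and $\sigma=t\to\infty$ gives $y_n\ge J_\alpha^*$. Thus $y:=\lim y_n$ belongs to $\mathcal U$ and $y\ge J_\alpha^*$. Also, (3.4) gives $Hy\le\alpha y$.

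For each $j$, Lemma 3.2(b) gives

$$\alpha y=\lim_nH_ny_n\le\limsup_nH_jy_n\le H_jy.$$

The maxima of a decreasing sequence of upper semicontinuous functions on a compact set decrease to the maximum of the limit. Hence $H_jy\downarrow Hy$, and so $Hy=\alpha y$.

Let $f$ be a maximizer for $y$. Lemma 3.1 with $z=-y$ and $c=-r$, together with (3.2), gives

$$y(x)\le E_x^f\int_0^te^{-\alpha s}r\,ds+e^{-\alpha t}\big(w(x)+bt+b/\alpha\big).$$

Letting $t\to\infty$, we get $y\le J_\alpha(\cdot,f)\le J_\alpha^*$, which proves (a).

(b) Consider the policy that follows $f$ up to $\tau$ and $f_\alpha$ afterward. Its discounted reward is $J_\alpha^*(x_0)$ plus the right side of (3.5). This reward is at most $J_\alpha^*(x)$, with equality if $f=f_\alpha$. □

Given a sequence $\alpha_k\downarrow0$, we write $g_k:=g_{\alpha_k}$, $h_k:=h_{\alpha_k}$, $f_k:=f_{\alpha_k}$, and

$$u_1^*:=\liminf_kh_k,\qquad u_2^*:=\limsup_kh_k .$$

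The following lemma adapts the proof of Theorem 4.2(a) in [12].

LEMMA 3.4. *Suppose that Assumptions A and B hold, that each $J^*_{\alpha_k}$ is finite, that $g_k\to g\in\mathbb R$, and that $h_k\le N(1+w)$ for all $k$.*

(a) *If $u_2^*$ is finite, then $Hu_2^*\ge g$.*

(b) *If $u_1^*$ is finite and $h_k\ge-N(1+w+(u_1^*)^-)$ for all $k$, then $Hu_1^*\le g$.*

PROOF. For (a), fix $x$ and take a subsequence along which $h_k(x)\to u_2^*(x)$. Along it, $Hh_k(x)=g_k+\alpha_kh_k(x)\to g$, and Lemma 3.2(b) applies. For (b), take a subsequence with $h_k(x)\to u_1^*(x)$ and use Lemma 3.2(c). □

Two inequalities give an equation as soon as their solutions are ordered up to a constant.

LEMMA 3.5. *Suppose that Assumptions A and B hold. Let $u_1,u_2\in\mathcal U$ and constants $g,N,N'$ satisfy*

$$Hu_1\le g\le Hu_2,\qquad-N'(1+w)\le u_2-u_1\le N.$$

*Then $Hh=g$ for some Borel function $h$ with $u_2\le h\le u_1+N$.*

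PROOF. By (3.4), $\mathcal Tu:=u+(Hu-g)/m$ is order preserving. Moreover, $\mathcal Tu_2\ge u_2$ and $\mathcal T(u_1+N)\le u_1+N$. Hence the Borel functions $y_n:=\mathcal T^nu_2$ increase to a limit $h\le u_1+N$.

Since $h\ge y_n\ge h-N-N'(1+w)$, parts (b) and (c) of Lemma 3.2 give $Hy_n\to Hh$. On the other hand, $Hy_n-g=m(y_{n+1}-y_n)\to0$. □

We can now state our main hypothesis.

ASSUMPTION C. There are a sequence $\alpha_k\downarrow0$, a Borel set $D\ni x_0$, and constants $\kappa\ge0$ and $\varepsilon>0$ with the following properties.

(1) Each $J_{\alpha_k}^*$ is finite, $g_k\to g^*\in\mathbb R$, $u_2^*>-\infty$ on $S$, and $|h_k|\le\kappa$ on $D$.

(2) $r(x,a)+L^aw(x)\le g^*-\varepsilon$ for all $x\notin D$ and $a\in A(x)$.

(3) For all $f\in F$ and $x\in S$, as $t\to\infty$,

$$t^{-1}E_x^fw(x(t))\to0\qquad\text{and}\qquad E_x^f[w(x(t));\ \tau_D>t]\to0 .$$

REMARK 3.1. If $r$ is bounded above and $w=0$, then (3) is void, and (2) only says that $r\le g^*-\varepsilon$ off $D$. This is the near-monotone situation. It is treated in discrete time in [1] with a small set and a strong Feller kernel. Here $D$ need be neither small nor compact.

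To compare these assumptions with those of [12], we use drift conditions of the form introduced in [5]. Let $\varphi:[0,\infty)\to[0,\infty)$ be concave, nondecreasing and unbounded. Then $\varphi(s)/s$ is positive and nonincreasing for $s>0$. We call $\varphi$ *geometric* if $\lim_{s\to\infty}\varphi(s)/s>0$, and *subgeometric* otherwise.

ASSUMPTION $\mathrm G_\varphi$. There are Borel functions $W\ge1$ and $W'\ge0$, and constants $b_0\ge0$ and $M\ge1$, such that:

(1) $L^aW\le-\varphi(W)+b_0$ and $|r|\le M\varphi(W)$ on $K$.

(2) Assumption B holds with $W$ in place of $w$.

(3) $q\le MW$, $qW\le MW'$ and $L^aW'\le M(W'+1)$.

We consider two bounds on the relative values.

$(\mathrm C_W)$ $\ \sup_{\alpha>0}\|h_\alpha\|_W<\infty$.

$(\mathrm C_{\rm loc})$ For some sequence $\alpha_k\downarrow0$, $\ \sup_k\sup_{\{W\le R\}}|h_k|<\infty$ for every $R$.

For $\varphi(s)=cs$, Assumption $\mathrm G_\varphi$ consists of Assumptions A and B of [12], with continuity of $r$ relaxed to upper semicontinuity. Condition $(\mathrm C_W)$ is Assumption C of [12].

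For a function $\psi\ge0$ on $K$, we write $\psi=o(\varphi(W))$ if $\sup\{\psi(x,a)/\varphi(W(x)):W(x)\ge s\}\to0$ as $s\to\infty$, where $\sup\emptyset=0$.

LEMMA 3.6. *Suppose that Assumption $\mathrm G_\varphi$ holds. Let $D=\{W\le R\}$, where $R\ge W(x_0)$ and $\varphi(R)\ge2b_0$, and put $\tau=\tau_D$.*

(a) *Assumptions A and B hold with $w=MW$, and $|J_\alpha(x,\pi)|\le M(W(x)+b_0/\alpha)$.*

(b) *There is a constant $M_1$ such that, for all $x$, $\pi$ and $t$,*

$$E_x^\pi[W(x(t));\ \tau>t]\le W(x),\qquad E_x^\pi\int_0^\tau(1+|r|)\,ds\le M_1W(x).$$

(c) *Assume $(\mathrm C_{\rm loc})$. After passing to a subsequence, $g_k\to g^*$ with $|g^*|\le Mb_0$, and $u_1^*,u_2^*\in B_W(S)$ satisfy $Hu_1^*\le g^*\le Hu_2^*$.*

(d) *Let $0\le\psi\le M\varphi(W)$ and $\psi=o(\varphi(W))$. Then there are $v\in B_W(S)$, $v\ge0$, and a constant $b_1\ge0$ such that*

$$\psi+L^av\le b_1-\varphi(W)^{1/2}\quad\text{on }K,\tag{3.6}$$

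*and, for each $x$, as $t\to\infty$,*

$$\sup_\pi t^{-1}E_x^\pi v(x(t))\to0,\qquad\sup_\pi E_x^\pi[v(x(t));\ \tau>t]\to0.\tag{3.7}$$

PROOF. (a) Let $\rho_n$ be the entrance time of $\{W>n\}$. The rates are bounded before $\rho_n$, so there are finitely many jumps in $[0,t\wedge\rho_n]$. The Dynkin identity at $t\wedge\rho_n$ gives $nP_x^\pi(\rho_n\le t)\le W(x)+b_0t$. This proves A(1). Conditions A(2) and B are immediate.

Lemma 3.1 with $z=W'+1$ and $\alpha=M$ gives $E_x^\pi W'(x(s))\le e^{Ms}(W'(x)+1)$. Bounding the supremum of $W$ by its sum over the visited states, we get

$$E_x^\pi\sup_{s\le t}W(x(s))\le W(x)+E_x^\pi\int_0^t(b_0+qW)\,ds<\infty,$$

which proves A(3). Lemma 3.1 also gives

$$E_x^\pi W(x(t))+E_x^\pi\int_0^t\varphi(W)\,ds\le W(x)+b_0t,\tag{3.8}$$

and the bound on $J_\alpha$ follows.

(b) Off $D$ we have $L^aW\le-\varphi(W)/2$. Apply Lemma 3.1, and note that $1+|r|\le(M+1/\varphi(1))\varphi(W)$.

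(c) By (a), $|g_k|\le M(\alpha_kW(x_0)+b_0)$. By (b) and the equality case of (3.5), $\sup_k\|h_k\|_W<\infty$. Now apply Lemma 3.4.

(d) For $s\ge1$, define

$$\eta(s):=\sup\Big\{\frac{\psi(x,a)+\varphi(W(x))^{1/2}}{\varphi(W(x))}:(x,a)\in K,\ W(x)\ge s\Big\},\qquad v(x):=\int_1^{W(x)}\eta(s)\,ds .$$

The function $\eta$ is finite and nonincreasing, and tends to $0$. Hence $v(y)-v(x)\le\eta(W(x))(W(y)-W(x))$ for all $x,y$. It follows that $L^av\le\eta(W)L^aW$, which gives (3.6) with $b_1=b_0\eta(1)$.

For every $\delta>0$ there is $N_\delta$ with $v\le\delta W+N_\delta$. So (3.8) gives the first limit in (3.7). By (b) and Markov's inequality,

$$E_x^\pi[v(x(t));\ \tau>t]\le\delta W(x)+N_\delta M_1W(x)/t,$$

which gives the second. □

**4. The main results and proofs.** Our first theorem is the general existence result.

THEOREM 4.1. *Suppose that Assumptions A, B and C hold.*

(a) *The functions $u_1^*$ and $u_2^*$ belong to $\mathcal U$, and*

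$$Hu_1^*\le g^*\le Hu_2^*,\qquad0\le u_2^*-u_1^*\le2\kappa\quad\text{on all of }S.$$

(b) *There are a Borel function $h$, with $u_2^*\le h\le u_1^*+2\kappa$, and a policy $f^*\in F$ such that*

$$g^*=\max_{a\in A(x)}\{r(x,a)+L^ah(x)\}=r^{f^*}(x)+L^{f^*}h(x)\qquad\forall\,x\in S.$$

(c) *For all $x\in S$, $g^*=\sup_{\pi\in\Pi}V(x,\pi)$. Every maximizer for $h$ or for $u_2^*$ is optimal; in particular, so is $f^*$.*

PROOF. Write $g=g^*$, $u_i=u_i^*$ and $\tau=\tau_D$. After discarding finitely many $k$, we may assume that $|g_k-g|\le\varepsilon$.

(a) *Step 1: an upper bound for $h_k$.* The function $z:=w+\kappa-h_k$ is nonnegative on $D$. It is bounded below on $S$, because $J_{\alpha_k}^*\le w+b/\alpha_k$. Off $D$, Lemma 3.3(a) and C(2) give

$$L^{f_k}z=L^{f_k}w+r^{f_k}-g_k-\alpha_kh_k\le-\alpha_kh_k\le\alpha_kz .$$

By Lemma 3.1,

$$z(x)\ge E_x^{f_k}\big[e^{-\alpha_k(t\wedge\tau)}z(x(t\wedge\tau))\big]\ge-e^{-\alpha_kt}\sup z^- .$$

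Letting $t\to\infty$, we obtain

$$h_k\le w+\kappa\quad\text{on }S.\tag{4.1}$$

Thus $u_2\in\mathcal U$, and $Hu_2\ge g$ by Lemma 3.4(a).

*Step 2: a policy that reaches $D$.* Let $f$ be a maximizer for $u_2$, so that

$$g-r^f-L^fu_2\le0.\tag{4.2}$$

The function $z:=w+\kappa-u_2$ is nonnegative. By (4.2) and C(2), $L^fz\le-\varepsilon$ off $D$. Lemma 3.1 and (3.2) therefore give

$$E_x^f\tau\le\frac{w(x)+\kappa+u_2^-(x)}{\varepsilon},\qquad E_x^f\int_0^\tau(r-g)^+ds\le w(x)+(b+|g|)E_x^f\tau.\tag{4.3}$$

Next, apply Lemma 3.1 to (4.2), with $z=-u_2$, $c=g-r$ and $\sigma=t\wedge\tau$. By C(1) and (4.1),

$$E_x^fu_2(x(t\wedge\tau))\le\kappa+E_x^f[w(x(t));\ \tau>t].$$

Letting $t\to\infty$ and using C(3), we obtain

$$E_x^f\int_0^\tau(r-g)^-ds\le\kappa-u_2(x)+E_x^f\int_0^\tau(r-g)^+ds .$$

Together with (4.3), this shows that, for a constant $N$,

$$E_x^f\int_0^\tau(1+|r|)\,ds\le N\big(1+w(x)+u_2^-(x)\big)\tag{4.4}$$

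and

$$u_2(x)\le E_x^f\int_0^\tau(r-g)\,ds+\kappa.\tag{4.5}$$

*Step 3: a lower bound for $h_k$.* We use this single policy $f$ in (3.5) for every $k$:

$$h_k(x)\ge E_x^f\int_0^\tau e^{-\alpha_ks}(r-g_k)\,ds-\kappa.\tag{4.6}$$

By (4.4), dominated convergence applies. With (4.5), it gives

$$u_1(x)\ge E_x^f\int_0^\tau(r-g)\,ds-\kappa\ge u_2(x)-2\kappa .$$

In particular, $u_1\in\mathcal U$. Since $u_2^-\le u_1^-$, (4.4) and (4.6) also give $h_k\ge-N'(1+w+u_1^-)$, with $N'$ independent of $k$. Lemma 3.4(b) now yields $Hu_1\le g$.

(b) This follows from (a), Lemma 3.5 and Lemma 3.2(a).

(c) Let $u$ be $h$ or $u_2$, and let $f$ be a maximizer for $u$. Since $u\le w+3\kappa$, Lemma 3.1 with $z=-u$ and $c=g-r$ gives

$$V_T(x,f)\ge gT+u(x)-3\kappa-E_x^fw(x(T)).$$

By C(3), $V(x,f)\ge g$.

Conversely, suppose that $V(x,\pi)>\gamma$ for some real $\gamma$. Then $V_T(x,\pi)\ge\gamma T$ for large $T$. By (3.2), $E_x^\pi\int_0^T|r|\,dt$ then grows at most linearly in $T$. Fubini's theorem gives

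$$\alpha J_\alpha(x,\pi)=\alpha^2\int_0^\infty e^{-\alpha T}V_T(x,\pi)\,dT,$$

so $\liminf_{\alpha\downarrow0}\alpha J_\alpha(x,\pi)\ge\gamma$. By (4.1),

$$\alpha_kJ_{\alpha_k}(x,\pi)\le g_k+\alpha_k(w(x)+\kappa)\to g.$$

Hence $\gamma\le g$, and so $V(x,\pi)\le g$. □

REMARK 4.1. The hypotheses of [12] imply those of Theorem 4.1. Indeed, suppose that $\mathrm G_\varphi$ holds with $\varphi(s)=cs$, together with $(\mathrm C_{\rm loc})$. Take $w=(M+1)W$ and $D=\{W\le R\}$ with $R$ large. Then A, B, C(1) and C(2) follow from Lemma 3.6 and the inequality $r^++L^aw\le(M+1)b_0-cW$. For C(3), use (4.7) below and the bound

$$E_x^f[W(x(t));\ \tau_D>t]\le e^{-ct/2}W(x),$$

which is Lemma 3.1 with $z=W$ and $\alpha=-c/2$.

In that setting there is also a converse.

THEOREM 4.2. *Suppose that Assumption $\mathrm G_\varphi$ holds with a geometric $\varphi$.*

(a) *The following statements are equivalent.*

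- (i) *$(\mathrm C_W)$ holds.*
- (ii) *$(\mathrm C_{\rm loc})$ holds.*
- (iii) *$Hu_1\le g\le Hu_2$ for some constant $g$ and some $u_1,u_2\in B_W(S)$.*
- (iv) *$Hh=g$ for some constant $g$ and some $h\in B_W(S)$.*

(b) *Let $(g,h)$ be as in* (iv), *and let $f$ be a maximizer for $h$. There is a constant $N$ such that*

$$V_T(x,\pi)-NW(x)\le gT\le V_T(x,f)+NW(x)\qquad\forall\,x,\ \pi,\ T.$$

*In particular, $f$ is optimal and $g$ is the optimal value.*

(c) *Suppose that there are probability measures $\mu_f$ and constants $R_0,\rho>0$ such that*

$$\Big|E_x^fu(x(t))-\int u\,d\mu_f\Big|\le R_0e^{-\rho t}\|u\|_WW(x)$$

*for all $f\in F$, $u\in B_W(S)$, $x$ and $t$; this is condition* (3.3) *of* [12]. *Then* (i)–(iv) *hold. The solution $h\in B_W(S)$ with $h(x_0)=0$ is unique, and*

$$|h_\alpha(x)-h(x)|\le\alpha\,\frac{R_0\|h\|_W}{\rho}\,\big(W(x)+W(x_0)\big)\qquad\forall\,\alpha>0,\ x\in S.$$

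PROOF. Let $c_0:=\lim_{s\to\infty}\varphi(s)/s$, so that $c_0W\le\varphi(W)\le\varphi(1)W$. We use the lemmas of Section 3 with $w=MW$. Lemma 3.1 with $z=W-b_0/c_0$ and $\alpha=-c_0$ gives

$$E_x^\pi W(x(t))\le e^{-c_0t}W(x)+b_0/c_0.\tag{4.7}$$

(a) and (b). Clearly (i) implies (ii). Lemma 3.6(c) shows that (ii) implies (iii).

Assume (iii), and let $f$ be a maximizer for $u_2$. Then $L^f(u_1-u_2)\le0$. By Lemma 3.1 and (4.7),

$$(u_2-u_1)(x)\le\liminf_{t\to\infty}E_x^f(u_2-u_1)(x(t))\le\|u_2-u_1\|_W\,b_0/c_0 .$$

Lemma 3.5 now gives (iv).

Assume (iv), and let $\alpha\ge0$. Lemma 3.1 with $z=h$ and $c=r-g+\alpha h$ gives

$$E_x^\pi\int_0^Te^{-\alpha t}(r-g+\alpha h)\,dt\le h(x)-e^{-\alpha T}E_x^\pi h(x(T)).$$

Applying the lemma to $-z$ and $-c$ shows that equality holds when $\pi$ is a maximizer for $h$. For $\alpha=0$, this and (4.7) prove (b). For $\alpha>0$, letting $T\to\infty$ gives

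$$\sup_\pi E_x^\pi\int_0^\infty e^{-\alpha t}(r+\alpha h)\,dt=h(x)+g/\alpha.\tag{4.8}$$

By (4.7), it follows that $|J_\alpha^*-g/\alpha|\le\|h\|_W(2W+b_0/c_0)$. This implies (i).

(c) Applying the ergodicity bound to $f_\alpha$ and $u=r^{f_\alpha}$ gives (i), as in [12, Lemma 3.3(a)]. Let $h$ be any solution in (iv) with $h(x_0)=0$, and fix $\alpha>0$.

For $\theta\in[0,1]$, let $J^\theta$ be the optimal $\alpha$-discounted value for the reward $r+\theta\alpha h$. This reward satisfies $\mathrm G_\varphi$ with a larger $M$. So Lemma 3.3 provides $f^\theta\in F$ that attains $J^\theta$ at all states. We have $J^0=J_\alpha^*$, and $J^1=h+g/\alpha$ by (4.8).

For fixed $x$, the map $\theta\mapsto J^\theta(x)$ is a supremum of affine functions with bounded slopes, and hence is Lipschitz. At an interior point of differentiability, its derivative is the slope of any affine function attaining the supremum:

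$$\frac{d}{d\theta}J^\theta(x)=\alpha\int_0^\infty e^{-\alpha t}E_x^{f^\theta}h(x(t))\,dt .$$

Thus, for almost every $\theta$,

$$\Big|\frac d{d\theta}\big(J^\theta(x)-J^\theta(x_0)\big)\Big|\le\alpha\,\frac{R_0\|h\|_W}{\rho}\big(W(x)+W(x_0)\big).$$

Integration over $[0,1]$ proves the estimate. It shows that $h=\lim_{\alpha\downarrow0}h_\alpha$, which gives uniqueness. □

We now turn to the remaining drift rates.

THEOREM 4.3. *Let $\varphi$ be subgeometric.*

(a) *Suppose that $\mathrm G_\varphi$ and $(\mathrm C_{\rm loc})$ hold, and that $r^+=o(\varphi(W))$. Then the AOE has a solution $h\in B_W(S)$ all of whose maximizers are optimal.*

(b) *Suppose that $\mathrm G_\varphi$ and $(\mathrm C_{\rm loc})$ hold, and that $r^-=o(\varphi(W))$. Then the AOE has a solution $h\in B_W(S)$.*

(c) *There is a model satisfying $\mathrm G_\varphi$ and $(\mathrm C_W)$ in which $Hh=g$ has no real-valued Borel solution $h$, whatever the constant $g$.*

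(d) *There is a model satisfying $\mathrm G_\varphi$ and $(\mathrm C_W)$, with $r$ bounded below, in which no stationary policy is optimal.*

*The models in* (c) *and* (d) *have $q(x)\le1$ and at most two actions at each state.*

PROOF. For (a) and (b), pass to the subsequence of Lemma 3.6(c), and write $g=g^*$.

(a) Take $v$ from Lemma 3.6(d) with $\psi=r^+$. Assumption A holds with $w=v$, by (3.6), Lemma 3.6(a) and the fact that $v\in B_W(S)$. So does Assumption B: apply Lemma 3.2(a), with the weight $MW$, to $v$ and to $-v$.

Let $D=\{W\le R\}$ as in Lemma 3.6, with $R$ so large that $b_1-\varphi(R)^{1/2}\le g-1$. Then C(1) follows from $(\mathrm C_{\rm loc})$ and Lemma 3.6(c), C(2) from (3.6), and C(3) from (3.7). Thus Theorem 4.1 applies. Its solution lies in $B_W(S)$ because $u_1^*$ and $u_2^*$ do.

(b) Take $v$ from Lemma 3.6(d) with $\psi=r^-$. Let $D=\{W\le R\}$ as in Lemma 3.6, with $R$ so large that $(r-g)^-+L^av\le0$ off $D$. Put $\tau=\tau_D$, $\kappa=\sup_k\sup_D|h_k|$, and

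$$\Phi(x):=\sup_{f\in F}E_x^f\int_0^\tau(r-g)\,ds .$$

By Lemma 3.6(b), $\Phi$ is finite. For each $f$, we may pass to the limit in (3.5) by dominated convergence. This gives $u_1^*\ge\Phi-\kappa$.

For the opposite estimate, Lemma 3.1 gives $E_x^f\int_0^\tau(r-g)^-ds\le v(x)$ for all $x$ and $f$. Splitting the integral at time $t$ and using the Markov property, we get

$$E_x^f\int_0^\tau(1-e^{-\alpha_ks})(r-g)^-ds\le\alpha_kt\,v(x)+E_x^f[v(x(t));\ \tau>t].$$

Now $e^{-\alpha s}y\le y+(1-e^{-\alpha s})y^-$ for every real $y$. So the equality case of (3.5) yields

$$h_k(x)\le\kappa+\Phi(x)+|g_k-g|M_1W(x)+\alpha_kt\,v(x)+\sup_fE_x^f[v(x(t));\ \tau>t].$$

Let $k\to\infty$ and then $t\to\infty$. By (3.7), $u_2^*\le\Phi+\kappa$. Therefore $0\le u_2^*-u_1^*\le2\kappa$. Lemmas 3.6(c) and 3.5, with $w=MW$, complete the proof.

Parts (c) and (d) are proved in Examples 5.1 and 5.2. □

REMARK 4.2. If $S$ is denumerable, the subsequence in Lemma 3.6(c) can be chosen so that $u_1^*=u_2^*$. The AOE then holds under $\mathrm G_\varphi$ and $(\mathrm C_{\rm loc})$ for every $\varphi$. Theorem 4.3(c) shows that this conclusion of the diagonal argument is false in Polish spaces.

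**5. Examples.** For the first two examples, fix a subgeometric $\varphi$. Choose $k_0\ge2$ with $1/(5k_0^2)\le\varphi(1)$. The function $\varphi(s)/s$ is continuous and nonincreasing on $[1,\infty)$, and tends to $0$. So for each $k\ge k_0$ there is $s_k\ge1$ with

$$\varphi(s_k)=\frac{s_k}{5k^2}.\tag{5.1}$$

The $s_k$ are increasing, and $s_k\ge5\varphi(1)k^2$. In particular,

$$\sum_{k\ge k_0}s_k/k^2=\infty.\tag{5.2}$$

EXAMPLE 5.1 (Two inequalities but no equation). We first describe a system of constraints that has approximate solutions but no exact one. We then build an MDP in which the discounted values satisfy the constraints approximately, while a solution of the AOE would have to satisfy them exactly.

Let $\chi(y):=\min\{1,4\operatorname{dist}(y,\mathbb Z)\}$. This function is $4$-Lipschitz, has period $1$ and mean $3/4$, and satisfies $\max\{\chi(y),\chi(y+\frac12)\}=1$. On $\Xi:=[0,1]\times\{0,1\}$, define

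$$\chi_k(y,j):=\chi(\theta_ky+j/2),\qquad\theta_k:=\sqrt{\log k}.$$

For $\gamma\in\Gamma:=[0,1]\times\{0,1,2\}$ and Borel $z\ge0$ on $\Xi$, define $\Lambda_\gamma(z)$ by

$$\Lambda_{(y,j)}(z):=\int_0^yz(y',j)\,dy'-\frac{3y}4\quad(j=0,1),\qquad\Lambda_{(y,2)}(z):=\max_{j=0,1}z(y,j)-1 .$$

Each $\Lambda_\gamma$ is $1$-Lipschitz for the supremum norm, and

$$\sup_\gamma|\Lambda_\gamma(\chi_k)|\le1/\theta_k.\tag{5.3}$$

However,

$$\text{no Borel } z\ge0 \text{ satisfies }\Lambda_\gamma(z)=0\text{ for all }\gamma\in\Gamma.\tag{5.4}$$

Indeed, the constraints with $j=0,1$ force $z(y,0)=z(y,1)=3/4$ for almost every $y$, and then $\Lambda_{(y,2)}(z)=-1/4$.

The states of the MDP are $x_0=o$ and

$$\ell_k(\xi),\quad p_k(\xi),\quad n_k(\xi),\quad t_k(\gamma),\quad e(\gamma)\qquad(\xi\in\Xi,\ \gamma\in\Gamma,\ k\ge k_0).$$

Thus $S$ is the disjoint union of a point and countably many compact intervals, and is Polish. Put $c_k:=3+\sum_{i\ge k}i^{-2}\le4$. The numbers $\mu_k\in(0,1/s_k]$ will be chosen below. The data are as follows.

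| State and action | Jumps | Reward rate | $W$ |
|---|---|---|---|
| $o$ | none | $0$ | $1$ |
| $\ell_k(\xi)$, continue | to $\ell_{k+1}(\xi)$ at rate $s_k/s_{k+1}$; to $o$ at rate $1-s_k/s_{k+1}$ | $0$ | $1+c_ks_k$ |
| $\ell_k(\xi)$, stop | to $p_k(\xi)$ at rate $1$ | $0$ | $1+c_ks_k$ |
| $p_k(\xi)$ | to $n_k(\xi)$ at rate $k^{-2}$ | $4\chi_k(\xi)s_k/k^2$ | $1+2s_k$ |
| $n_k(\xi)$ | to $o$ at rate $k^{-2}$ | $-4\chi_k(\xi)s_k/k^2$ | $1+s_k$ |
| $t_k(y,j)$, $j=0,1$ | to $\ell_k(y',j)$ at rate $\mu_k\,dy'$ for $y'\in[0,y]$; to $o$ at rate $\mu_k(1-y)$ | $-\frac34y\mu_ks_k$ | $1$ |
| $t_k(y,2)$, action $j\in\{0,1\}$ | to $\ell_k(y,j)$ at rate $\mu_k$ | $-\mu_ks_k$ | $1$ |
| $e(\gamma)$ | to $t_k(\gamma)$ at rate $k^{-2}$, for each $k\ge k_0$ | $0$ | $1$ |

PROPOSITION 5.1. *This model satisfies $\mathrm G_\varphi$. For suitable $\mu_k$, we have $|h_\alpha|\le4W$ for all $\alpha>0$. The AOE has no real-valued Borel solution.*

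PROOF. *The drift condition.* At the states $\ell_k$, $p_k$ and $n_k$, the table gives $L^aW\le-s_k/k^2$ and $s_k\le W\le5s_k$. By concavity and (5.1), at these states

$$\varphi(W)\le5\varphi(s_k)=s_k/k^2\qquad\text{and}\qquad|r|\le20\varphi(s_k)\le20\varphi(W).$$

At all other states, $W=1$, $L^aW\le4$ and $|r|\le1$. The action sets are finite, and $q(x)\le1$. Hence $\mathrm G_\varphi$ holds with $W'=W$.

*The discounted values.* Since $J_\alpha^*(o)=0$, we have $h_\alpha=J_\alpha^*$. Put $\beta(y):=4y/(1+y)^2$, so that $0\le\beta\le\beta(1)=1$ on $[0,\infty)$. Direct computation gives

$$h_\alpha(n_k(\xi))=-\frac{4\chi_k(\xi)s_k}{1+\alpha k^2},\qquad h_\alpha(p_k(\xi))=s_k\,\beta(\alpha k^2)\,\chi_k(\xi).$$

By Lemma 3.3, it suffices to optimize over stationary policies. From $\ell_k(\xi)$, such a policy either stops at a first level $i\ge k$, or never stops and earns $0$. Hence $h_\alpha(\ell_k(\xi))=s_kZ_{\alpha,k}(\xi)$, where

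$$Z_{\alpha,k}(\xi):=\sup_{i\ge k}\ (1+\alpha)^{-(i-k+1)}\beta(\alpha i^2)\,\chi_i(\xi)\in[0,1].\tag{5.5}$$

These functions do not depend on the numbers $\mu_k$. The discounted optimality equation then gives

$$h_\alpha(t_k(\gamma))=\frac{\mu_ks_k}{\alpha+\mu_k}\,\Lambda_\gamma(Z_{\alpha,k}),\qquad|\Lambda_\gamma(Z_{\alpha,k})|\le1.\tag{5.6}$$

Let $i_\alpha:=\lceil\alpha^{-1/2}\rceil$. We claim that, for each fixed $k$,

$$\sup_\xi|Z_{\alpha,k}(\xi)-\chi_{i_\alpha}(\xi)|\to0\qquad\text{as }\alpha\downarrow0.\tag{5.7}$$

For the lower bound, take $i=i_\alpha$ in (5.5), and note that $\alpha i_\alpha\to0$ and $\alpha i_\alpha^2\to1$.

For the upper bound, fix $N>1$, and let $\alpha$ be so small that $i_\alpha\ge k$ and $\alpha i_\alpha^2\le2$. If $i\notin(i_\alpha/N,Ni_\alpha)$, then $\beta(\alpha i^2)\le8/N^2$. If $i$ lies in this interval, then

$$|\chi_i-\chi_{i_\alpha}|\le4|\theta_i-\theta_{i_\alpha}|\le4(\log N)/\theta_{i_\alpha}.$$

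Thus $Z_{\alpha,k}\le\chi_{i_\alpha}+8/N^2+4(\log N)/\theta_{i_\alpha}$. Letting $\alpha\downarrow0$ and then $N\to\infty$ proves (5.7).

By (5.3) and (5.7), there is $\delta_k\in(0,1]$ such that

$$\sup_\gamma|\Lambda_\gamma(Z_{\alpha,k})|\le1/s_k\qquad\forall\,\alpha\le\delta_k .$$

Set $\mu_k:=\delta_k/s_k$. For $\alpha\le\delta_k$, (5.6) gives $|h_\alpha(t_k(\gamma))|\le1$. For $\alpha>\delta_k$, it gives $|h_\alpha(t_k(\gamma))|\le\delta_k/\alpha\le1$. Consequently $|h_\alpha(e(\gamma))|\le1$ as well. Hence $|h_\alpha|\le4W$ on $S$ for all $\alpha>0$.

*Nonexistence.* Suppose that $h$ is real-valued and Borel, that all the integrals $L^ah(x)$ exist, and that $Hh=g$. The equation at $o$ gives $g=0$, and we may assume that $h(o)=0$. The equations at $n_k(\xi)$ and $p_k(\xi)$ give $h(p_k(\xi))=0$.

Put $z_k(\xi):=h(\ell_k(\xi))/s_k$. The equation at $\ell_k(\xi)$ reads

$$z_k=\max\{z_{k+1},0\}.$$

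So all the $z_k$ are nonnegative, and therefore they all equal one Borel function $z\ge0$. The equation at $t_k(\gamma)$ now gives $h(t_k(\gamma))=s_k\Lambda_\gamma(z)$.

Finally, the equation at $e(\gamma)$ requires $\sum_kk^{-2}s_k\Lambda_\gamma(z)$ to be finite. By (5.2), $\Lambda_\gamma(z)=0$ for every $\gamma$. This contradicts (5.4). □

By Lemma 3.6(c), both optimality inequalities have solutions in $B_W(S)$ in this model.

EXAMPLE 5.2 (No optimal stationary policy). This example is in the spirit of Fisher and Ross [9]. The states are $x_0=o$, $\ell_k$ and $p_k$, for $k\ge k_0$. The weight $W$ and the data at $\ell_k$ are as in Example 5.1. The other data are as follows.

- At $o$, the reward rate is $-1$, and the process jumps to $\ell_{k_0}$ at rate $1/s_{k_0}$.
- At $p_k$, the reward rate is $(1-1/k)s_k/k^2$, and the process jumps to $o$ at rate $k^{-2}$.

As before, $\mathrm G_\varphi$ holds, and $L^aW\le-\varphi(W)$ off $\{o\}$. Hence $E_x^\pi\int_0^{\tau_{\{o\}}}(1+|r|)\,ds\le NW(x)$ for a constant $N$. For $\alpha\le1$ the numbers $g_\alpha$ are bounded, so the equality case of (3.5) with $D=\{o\}$ bounds $\|h_\alpha\|_W$ uniformly. For $\alpha\ge1$, Lemma 3.6(a) does so. Thus $(\mathrm C_W)$ holds.

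Under any stationary policy, a cycle from $o$ back to $o$ has finite expected absolute reward. Its mean length is finite and at least $s_{k_0}$. If the policy first stops at level $k$, the expected reward per cycle is

$$-s_{k_0}+\frac{s_{k_0}}{s_k}\Big(1-\frac1k\Big)s_k=-\frac{s_{k_0}}k .$$

If it never stops, the expected reward per cycle is $-s_{k_0}$. By the renewal reward theorem, $V(o,f)<0$ for every $f\in F$, while stopping at level $k$ gives $V(o,f)\ge-1/k$. So no stationary policy is optimal. This completes the proof of Theorem 4.3.

EXAMPLE 5.3 (A workload process with heavy tails and unstable policies). Let $S=[0,\infty)$, $x_0=0$ and $A(x)=[0,\bar a]$. Jobs arrive at rate $1$. Their size $Y$ has density $p(y)=\nu(1+y)^{-1-\nu}$ on $[0,\infty)$, where $\nu>2$ and $EY<\bar a$. Under action $a$, the workload jumps from $x$ to $(x-1)^+$ at rate $a$. Let

$$r(x,a)=-c(x)-d(a),$$

where $d\ge0$ is continuous and $c$ is *any Borel function* with $x\le c(x)\le M(1+x)$.

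The policy $a\equiv0$ has average reward $-\infty$. By (3.8), Assumption $\mathrm G_\varphi$ fails for every $\varphi$ and $W$, so [12] does not apply. Assumptions A and B hold with $w=0$, and we now verify C.

For $z(x)=x^2$ we have $L^{\bar a}z(x)\le-2(\bar a-EY)x+EY^2+\bar a$. By Lemma 3.1, there is a constant $G$ such that

$$-G(x^2+1/\alpha)\le J_\alpha^*(x)\le0\qquad\forall\,\alpha\le1.$$

Fix $\alpha\le1$. Put $\lambda:=-\alpha\sup J_\alpha^*\in[0,G]$, $u:=\sup J_\alpha^*-J_\alpha^*\ge0$ and $I(x):=Eu(x+Y)$. By Lemma 3.3,

$$\lambda+(1+\alpha)u(x)=c(x)+I(x)+\min_a\big\{d(a)+a\big[u((x-1)^+)-u(x)\big]\big\}.\tag{5.8}$$

Choose $x_\alpha$ with $u(x_\alpha)\le1$. Then (5.8) gives $x_\alpha+I(x_\alpha)\le R:=G+2+\bar a$.

Let $N\ge R$. For $x\le N<y$ we have $p(y-x)\le(1+N)^{1+\nu}p(y-x_\alpha)$. Taking $a=0$ in (5.8), we get, for $x\le N$,

$$u(x)\le M(1+N)+d(0)+P(Y\le N)\sup_{[0,N]}u+(1+N)^{1+\nu}R .$$

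Since $\sup_{[0,N]}u<\infty$ and $P(Y\le N)<1$, this bounds $u$ on $[0,N]$ uniformly in $\alpha\le1$. The same then holds for $h_\alpha=u(0)-u$.

Along some sequence $\alpha_k\downarrow0$, the numbers $g_\alpha=-\lambda-\alpha u(0)$ converge to a limit $g^*\ge-G$. So Assumption C holds with $D=[0,G+1]$ and $\varepsilon=1$. By Theorem 4.1, the AOE has a solution whose maximizers are optimal.

**6. Concluding remarks.** No additional condition is needed to pass from the two inequalities of [12] to the optimality equation, and the hypotheses of [12] can be weakened considerably. What replaces the diagonal argument is a uniform bound on the gap between the upper and lower limits of the relative discounted values. Under a geometric drift this bound is automatic. Under a subgeometric drift it holds if either part of the reward is $o(\varphi(W))$, and Example 5.1 shows that the equation itself can fail otherwise. Since the rates in that example are bounded, uniformization turns it into a discrete-time counterexample as well.

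We have proved the necessity of a bound on $h_\alpha$ only in the geometric case; in the other settings our conditions are sufficient ones. We have also kept the setwise continuity hypothesis of [12], and have not treated weakly continuous transition rates.
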